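\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claimA}{Claim A}
\newtheorem*{claimB}{Claim B}
\newtheorem*{claimC}{Claim C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\EXP}{\mathbf E}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}
\title{Unique prime factorization of graphons}
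\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKenzie [Fund.\ Math.\ 70 (1971), 59--101] proved that a finite connected non-bipartite graph factors uniquely into primes with respect to the categorical product. We determine to what extent this survives in the dense graph limit, where the categorical product becomes the tensor product of graphons. Uniqueness can fail for two reasons that do not occur for finite graphs: distinct rows can be proportional, and factors can be Gaussian.

We show that there is no third reason. Every connected non-bipartite graphon whose proportional rows are equal is a product of countably many primes, and this factorization is unique apart from its Gaussian factors. In particular, unique factorization holds for all connected non-bipartite graphons that are regular or $\{0,1\}$-valued. We deduce that two factorizations of a dense regular expander which agree approximately in the cut distance have an approximate common refinement.
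\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Graphons were introduced in~\cite{LS06,BCLSV} as limits of sequences of dense graphs; the standard reference is~\cite{Lov12}. The categorical product of graphs is continuous with respect to this convergence, and in the limit it turns into the tensor product. This product is mostly used to build new graphons from old ones. Here we go in the opposite direction and ask in how many ways a given graphon can be written as a product. We begin with the definitions.

A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$, where $(\Omega,\cA,\mu)$ is a standard probability space. We allow atoms, so a finite graph (possibly with loops) with the uniform measure on its vertices is a graphon. We write $U\cong W$ if $U$ and $W$ have the same homomorphism densities, or equivalently, cut distance zero. The \emph{tensor product} is the graphon
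\[
(U\otimes V)\big((x,x'),(y,y')\big)=U(x,y)\,V(x',y')
\]
on the product space. If $W\cong U\otimes V$, then $U$ is a \emph{factor} of $W$. A nonconstant graphon $W$ is \emph{prime} if $W\cong U\otimes V$ implies that $U$ or $V$ is constant.

Constant graphons play the role of units. For a nonzero $W$ we therefore put $\widehat W=W/\int W$, and we write $U\sim W$ if $\widehat U\cong\widehat W$. For a finite or infinite sequence of nonzero graphons, $W\sim\bigotimes_i W_i$ means that the partial products of the $\widehat W_i$ converge in $L^1$, on the product space, to a bounded function with the same homomorphism densities as $\widehat W$.

A graphon is \emph{connected} if there is no set $A$ with $0<\mu(A)<1$ and $W=0$ on $A\times A^c$. It is \emph{bipartite} if $W=0$ on $A^2\cup(A^c)^2$ for some set $A$. (Sets are measurable, and identities between functions hold almost everywhere.) For finite graphs, our question has the following classical answer.

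\begin{thm}[McKenzie \cite{McK71}]\label{thm:McK}
In the class of finite graphs with loops allowed, every connected non-bipartite graph is a categorical product of primes. The primes are unique up to order and isomorphism.
\end{thm}

Later proofs and algorithms can be found in~\cite{Imr98,HIK}. These arguments compare neighbourhoods by inclusion, which gives no information about a graphon that is positive everywhere. Even the existence of a factorization needs an argument for graphons, because there is no number of vertices to induct on. We are not aware of an earlier treatment of the question for graphons.

It turns out that Theorem~\ref{thm:McK} does not carry over as it stands. For a finite set $A$ of nonnegative integers, let $R_A(x,y)=2^{-x-y}$, where $A$ carries the uniform measure. For $b\ge0$, let $\Gamma_b(x,y)=\exp(-(x+y-b)^2)$, where $\mathbb R$ carries the standard Gaussian measure. Then
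\begin{align}
R_{\{0,1\}}\otimes R_{\{0,2,4\}}&\cong R_{\{0,1,2\}}\otimes R_{\{0,3\}}\;,\label{eq:rankone}\\
\Gamma_0\otimes\Gamma_5&\cong\Gamma_3\otimes\Gamma_4\;.\label{eq:gauss}
\end{align}
In each line the four factors are positive, prime and pairwise inequivalent (see Section~\ref{sec:examples}). We give names to the two phenomena at work.

Suppose that the degree $\deg_W(x)=\int W(x,y)\,d\mu(y)$ is positive almost everywhere, and let
\[
r_W(x)=W(x,\cdot)/\deg_W(x)\in L^1(\mu)
\]
be the \emph{normalized row} of $x$. We say that $W$ has \emph{no scaled twins} if $\deg_W$ is a function of $r_W$. In words, proportional rows of $W$ are equal. We call $W$ \emph{admissible} if it is connected, non-bipartite, and has no scaled twins.

The \emph{edge measure} of $W$ is the probability measure $\omega=\widehat W\mu^{\otimes2}$. We call $W$ \emph{Gaussian} if, up to $\cong$, it is defined on $\mathbb R^I$ with $I$ countable, and both $\mu$ and $\omega$ are Gaussian measures. For finite $I$, this says that $W$ is the exponential of a polynomial of degree at most two on a Gaussian space. We can now state our main result.

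\begin{thm}\label{thm:main}
Suppose that $W$ is an admissible graphon.
\begin{enumerate}[label=(\alph*)]
\item\label{it:exist} We have $W\sim\bigotimes_iP_i$ for a finite or infinite sequence of prime graphons $P_i$.
\item\label{it:unique} In any two such factorizations, the non-Gaussian primes are the same up to order and $\sim$, and the products of the Gaussian primes are the same up to $\sim$.
\end{enumerate}
In particular, if $W$ has no nonconstant Gaussian factor, then its prime factorization is unique.
\end{thm}

We next describe some consequences, the proof, and related work.

\subsubsection*{Regular and random-free graphons}
Neither obstruction can occur if $W$ is regular (has constant degree) or random-free (takes only the values $0$ and $1$). So for these two classes McKenzie's theorem holds with no extra hypothesis, once countably many factors are allowed (Corollary~\ref{cor:classes}).

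\subsubsection*{Common refinements}
The core of the paper is Theorem~\ref{thm:refine}. It says that any two ways of splitting an admissible graphon into two factors have a common refinement, after a Gaussian factor has been removed. This is a statement about sub-sigma-algebras of $\cA$, and not only about isomorphism types. It corresponds to the strict refinement property of Chang, J\'onsson and Tarski~\cite{CJT}.

The proof is spectral. From the eigenspaces of $W$ we extract a space of functions that are additive with respect to both splittings. On this space the splittings act as two orthogonal projections. Where the projections commute, we get the refinement. Where they do not, a Darmois--Skitovich argument produces Gaussian variables. An induction down the spectrum shows that nothing else is left.

\subsubsection*{Finite graphs}
By compactness, we obtain a stability version of Theorem~\ref{thm:McK} for dense regular expanders (Corollary~\ref{cor:finite}). It does not follow from Theorem~\ref{thm:McK}, which says nothing about products that are close without being isomorphic.

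\subsubsection*{Related work}
Evans and Molchanov~\cite{EM17} proved unique factorization into countably many primes for metric measure spaces under the $\ell^1$-product. Uniqueness up to one exceptional factor with rotational symmetry is familiar from de Rham's theorem and its extension by Foertsch and Lytchak~\cite{FL08}. It is also known for decompositions of a random vector into independent subspaces~\cite{GT12}, which rest on the Darmois--Skitovich theorem~\cite{GO62}. We use the Hessian argument from that literature~\cite{The04} in Lemma~\ref{lem:DS}. Our space of additive functions is a relative of the first chaos in Tsirelson's theory of noises~\cite{Tsi04}.

\section{Preliminaries}

\subsection{Sigma-algebras}
All sub-sigma-algebras of $\cA$ contain the null sets. We use the following standard fact several times.

\begin{fact}\label{fact:sigma}
Suppose that $(\cF_i)$ are independent sigma-algebras, that $\cR_i\subset\cF_i$, and that $\bigvee_i\cR_i=\bigvee_i\cF_i$. Then $\cR_i=\cF_i$ for each $i$.
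\end{fact}

\subsection{Graphons}
A graphon $W$ is \emph{twin-free} if the map $x\mapsto W(x,\cdot)$ generates $\cA$.

\begin{fact}[\cite{BCL10}]\label{fact:BCL}
Every graphon is the pull-back of a twin-free graphon along a measure preserving map. If $U\cong W$ are twin-free, then they are isomorphic via a measure preserving bijection between conull sets.
\end{fact}

It follows that all the properties defined in the introduction are invariant under $\cong$.

By the Feldman--H\'ajek theorem~\cite[\S2.7, \S6.4]{Bog98}, two Gaussian measures are either singular or equivalent. In the latter case they are both products of one-dimensional Gaussian measures in suitable coordinates. This gives the next fact.

\begin{fact}\label{fact:FH}
A Gaussian graphon is positive almost everywhere. It is either constant, or the distribution of its values has no atoms.
\end{fact}

\subsection{The random walk on a graphon}\label{sec:walk}
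Suppose that $W$ is connected and non-bipartite. Let $T$ be the compact self-adjoint operator on $L^2(\mu)$ with kernel $W$, and let $\lambda=\|T\|>0$. We recall the Perron--Frobenius theorem for $T$.

\begin{fact}\label{fact:PF}
The number $\lambda$ is a simple eigenvalue of $T$, with a positive unit eigenfunction $\psi$. All other eigenvalues have modulus less than $\lambda$.
\end{fact}

Indeed, if $Tf=\pm\lambda f$ with $f\ne0$, then $T|f|=\lambda|f|$, and $\pm W(x,y)f(x)f(y)\ge0$. By connectivity, $f$ does not vanish. The sign $+$ then forces $f$ to have constant sign, and the sign $-$ would give a bipartition.

Put
\[
\pi=\psi^2\mu\qquad\text{and}\qquad Pf=\frac{T(\psi f)}{\lambda\psi}\;.
\]
The measure $\pi$ is equivalent to $\mu$. From now on, $L^2(\cF)$ denotes the space of $\cF$-measurable functions that are square-integrable \emph{with respect to $\pi$}, and $L^2_0(\cF)$ is the subspace of functions of $\pi$-mean zero. The operator $P$ on $L^2(\cA)$ is unitarily equivalent to $T/\lambda$. So it is compact and self-adjoint, and its norm on $L^2_0(\cA)$ is less than $1$.

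The operator $P$ is the transition operator of a stationary reversible Markov chain. The first three states of this chain have the law
\[
d\rho=\lambda^{-2}\,\psi(x_0)W(x_0,x_1)W(x_1,x_2)\psi(x_2)\,d\mu^{\otimes3}\;,
\]
and $\EXP_\rho[f(x_s)g(x_t)]=\langle f,P^{|s-t|}g\rangle$.

\begin{lem}\label{lem:generate}
If $W$ is admissible and twin-free, then the eigenfunctions of $P$ with nonzero eigenvalues generate $\cA$.
\end{lem}

\begin{proof}
These eigenfunctions are spanned by the ratios $\phi_k/\psi$, where $W=\sum_k\lambda_k\phi_k\otimes\phi_k$ is the spectral decomposition. The ratios determine
\[
W(x,\cdot)/\psi(x)=\sum_k\lambda_k\,(\phi_k/\psi)(x)\,\phi_k\;,
\]
and hence $r_W(x)$. As there are no scaled twins, they determine $W(x,\cdot)$.
\end{proof}

\subsection{Two projections and Gaussian variables}
We recall Jordan's description of two projections, see~\cite{Hal69}.

\begin{fact}\label{fact:Jordan}
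Suppose that $E$ and $G$ are orthogonal projections on a finite-dimensional Euclidean space. Then the space is an orthogonal sum of lines and planes that are invariant under both, such that on each plane $E$ and $G$ have rank one and do not commute.
\end{fact}

Put $C=EG(I-E)$. This operator vanishes on each of the lines. On each of the planes it is nonzero, so there $\ran C=\ran E$ and $\ran C^T=\ker E$. Thus the sum of the planes equals $\ran C+\ran C^T$.

The next lemma is the form of the Darmois--Skitovich theorem that we need.

\begin{lem}\label{lem:DS}
In the setting of Fact~\ref{fact:Jordan}, let $U_0$ be the sum of the planes and $U_1$ the sum of the lines. Let $\xi$ be a linear map from $U_0\oplus U_1$ to real random variables, such that $\xi(u)$ is bounded for each $u\in U_1$. Suppose that $\xi|_{\ran E}$ is independent of $\xi|_{\ker E}$, and that $\xi|_{\ran G}$ is independent of $\xi|_{\ker G}$. Then $\xi|_{U_0}$ is Gaussian and independent of $\xi|_{U_1}$.
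\end{lem}

\begin{proof}
The function $\Phi(u)=\log\EXP e^{i\xi(u)}$ is defined and continuous on a ball around $0$. It is the sum of a function of $Eu$ and a function of $(I-E)u$, and likewise for $G$. Any mollification of $\Phi$ has the same two properties on a smaller ball.

Let $H(u)$ be the Hessian of such a mollification. Then $H(u)$ commutes with $E$ and $G$, and hence with $C$ and $C^T$. Moreover, $H(u)E$ depends only on $Eu$, and $(I-E)H(u)$ depends only on $(I-E)u$. Since
\[
H(u)E\cdot C=H(u)C=CH(u)=C\cdot(I-E)H(u)\;,
\]
the matrix $H(u)C$ is constant. By transposing, so is $H(u)C^T$. Therefore $H(u)$ is constant on $U_0$. It also preserves (the complexification of) $U_0$, so the mixed derivatives between $U_0$ and $U_1$ vanish.

We let the mollification tend to $\Phi$. We obtain that near $0$,
\begin{equation}\label{eq:Phi}
\Phi(u_0+u_1)=q(u_0)+\Phi(u_1)\qquad(u_0\in U_0,\ u_1\in U_1),
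\end{equation}
where $q$ is a polynomial of degree at most two. A characteristic function that agrees with an entire function near $0$ agrees with it everywhere~\cite[Chapter~7]{Luk70}. So $\xi|_{U_0}$ is Gaussian. Now $\xi$ has all exponential moments, so its characteristic function is entire. Hence the factorization given by~\eqref{eq:Phi} holds everywhere, which is the required independence.
\end{proof}

\section{Factorizations of graphons}

\subsection{Basics}
We first translate factorizations into the language of sigma-algebras. In this section $W$ is twin-free. For $\cF\subset\cA$, let $W_\cF=\EXP_{\mu^{\otimes2}}[W\mid\cF\otimes\cF]$. We regard $W_\cF$ as a graphon on the quotient space given by $\cF$. Its edge measure is the restriction of $\omega$ to $\cF\otimes\cF$.

\begin{defn}
A countable family $(\cF_i)$ is a \emph{splitting} of $\cA$ if it generates $\cA$, the $\cF_i$ are independent under $\mu$, and the $\cF_i\otimes\cF_i$ are independent under $\omega$. A splitting of a member $\cF_i$ is defined in the same way, with respect to $W_{\cF_i}$. We call $\cF_i$ \emph{prime} or \emph{Gaussian} if $W_{\cF_i}$ is.
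\end{defn}

Grouping members of a splitting, or replacing a member by a splitting of it, again gives a splitting.

\begin{lem}\label{lem:dictionary}
Suppose that $W$ is twin-free, has positive degrees, and has no scaled twins.
\begin{enumerate}[label=(\alph*)]
\item\label{it:d1} If $(\cF_i)$ is a splitting, then $\widehat W=\prod_i\widehat W_{\cF_i}$ and $W\sim\bigotimes_iW_{\cF_i}$. Each $W_{\cF_i}$ is twin-free, has positive degrees, and has no scaled twins. It is admissible if $W$ is.
\item\label{it:d2} If $W\sim\bigotimes_iW_i$, then there is a splitting $(\cF_i)$ with $W_{\cF_i}\sim W_i$ for each $i$.
\end{enumerate}
\end{lem}

\begin{proof}
First consider a product $U\otimes V$ with positive degrees and no scaled twins. Its normalized row $r_U(x)\otimes r_V(x')$ determines the pair $(r_U(x),r_V(x'))$, by taking marginals, and is determined by it. Given this pair, $\deg_U(x)$ and $\deg_V(x')$ are independent positive random variables whose product is deterministic. So both are deterministic. Thus $U$ has no scaled twins, and the row of $(x,x')$ determines the row of $x$ in $U$. Note also that if $U$ is disconnected or bipartite, then so is $U\otimes V$.

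\ref{it:d1} Both $\mu^{\otimes 2}$ and $\omega$ are product measures, so the density $\widehat W$ is the product of the densities $\widehat W_{\cF_i}$. The partial products converge by the martingale convergence theorem. Let $\cR_i\subset\cF_i$ be generated by the rows of $W_{\cF_i}$. Since $W$ is twin-free, $\bigvee_i\cR_i=\cA$, and so $\cR_i=\cF_i$ by Fact~\ref{fact:sigma}. The remaining assertions follow from the first paragraph.

\ref{it:d2} We may assume that each $W_i$ is twin-free. The edge measure of $\bigotimes_iW_i$ is the product of the edge measures, so $\bigotimes_iW_i$ is the tensor product of any one $W_i$ with the rest. By the first paragraph, the row of a point determines each of its coordinates. So $\bigotimes_iW_i$ is twin-free, and Fact~\ref{fact:BCL} carries the coordinate sigma-algebras to a splitting of $\cA$.
\end{proof}

In particular, a member of a splitting is prime if and only if it is nontrivial and has no splitting into two nontrivial parts.

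\emph{From now until the end of Section~\ref{sec:unique}, $W$ is admissible and twin-free.} For a member $\cF$ of a splitting, let $\theta(\cF)$ be the norm of $P$ on $L^2_0(\cF)$.

\begin{lem}\label{lem:walk}
Suppose that $(\cF_0,\cF_1)$ is a splitting.
\begin{enumerate}[label=(\alph*)]
\item\label{it:w1} The $\cF_a$ are independent under $\pi$, and the $\cF_a^{\otimes3}$ are independent under $\rho$.
\item\label{it:w2} The operator $P$ preserves $L^2(\cF_a)$, and $P(f_0f_1)=Pf_0\cdot Pf_1$ for $f_a\in L^2(\cF_a)$.
\item\label{it:w3} We have $\theta(\cA)=\max_a\theta(\cF_a)$, and $\theta(\cF_a)=0$ only if $\cF_a$ is trivial.
\end{enumerate}
Moreover, if $\cD_0,\cD_1,\ldots$ are such that any finitely many of them occur together in a splitting, then $\theta(\cD_n)\to0$.
\end{lem}

\begin{proof}
Up to a scalar, $T$ is the tensor product of the operators of $W_{\cF_0}$ and $W_{\cF_1}$. By Fact~\ref{fact:PF}, $\psi$ is the product of their top eigenfunctions. So $\pi$, $\rho$ and $P$ are the products of the corresponding objects for the two factors. This gives \ref{it:w1}, \ref{it:w2} and the formula in~\ref{it:w3}. The rest of~\ref{it:w3} is Lemma~\ref{lem:generate} applied to $W_{\cF_a}$. Finally, the spaces $L^2_0(\cD_n)$ are pairwise orthogonal and $P$-invariant, and $P$ is compact.
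\end{proof}

\subsection{Existence of a prime factorization}
Intersections and joins of sigma-algebras do not commute in general. The next lemma shows that for splittings nothing is lost in the limit.

\begin{lem}\label{lem:limit}
Suppose that $\cF_0\supset\cF_1\supset\cdots$, and that $(\cF_n,\cD_0,\ldots,\cD_{n-1})$ is a splitting of $\cA$ for each $n$. Put $\cF=\bigcap_n\cF_n$. Then $(\cF,\cD_0,\cD_1,\ldots)$ is a splitting of $\cA$.
\end{lem}

\begin{proof}
The two independence conditions are inherited. Put $\cG_n=\bigvee_{k<n}\cD_k$ and $\cG=\bigvee_k\cD_k$, so that $\widehat W=\widehat W_{\cF_n}\widehat W_{\cG_n}$. The $\mu$-conditional expectations onto $\cF_n$ and $\cG_n$ converge strongly to those onto $\cF$ and $\cG$, and hence so do their tensor squares. Therefore $\widehat W=\widehat W_\cF\widehat W_\cG$. So the rows of $W$ are $(\cF\vee\cG)$-measurable. Since $W$ is twin-free, $\cF\vee\cG=\cA$.
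\end{proof}

\begin{lem}\label{lem:oneprime}
If $\cA$ is nontrivial, then it has a splitting $(\cP,\cB)$ such that $\cP$ is prime and $\theta(\cP)=\theta(\cA)$.
\end{lem}

\begin{proof}
Write $\theta=\theta(\cA)>0$ and $\cF_0=\cA$. Given $\cF_n$, consider all its splittings $(\cF_{n+1},\cD_n)$ with $\theta(\cF_{n+1})=\theta$, and choose one that maximizes $\theta(\cD_n)$. There is at least one such splitting, with $\cD_n$ trivial. The maximum is attained because the spectrum of $P$ accumulates only at $0$. By Lemma~\ref{lem:limit}, $\cP=\bigcap_n\cF_n$ forms a splitting together with the $\cD_n$. Put $\cB=\bigvee_n\cD_n$.

The eigenfunctions in $L^2_0(\cF_n)$ with eigenvalues $\pm\theta$ span a nonzero finite-dimensional space. These spaces decrease with $n$, so their intersection is nonzero. Thus $\theta(\cP)=\theta$.

Let $(\cP_0,\cP_1)$ be a splitting of $\cP$. By Lemma~\ref{lem:walk}\ref{it:w3} we may assume that $\theta(\cP_0)=\theta$. For each $n$, Fact~\ref{fact:sigma} shows that $(\cP_0\vee\bigvee_{k\ge n}\cD_k,\ \cP_1)$ is a splitting of $\cF_n$. It was a candidate at step $n$, so $\theta(\cP_1)\le\theta(\cD_n)$. Since $\theta(\cD_n)\to0$, we conclude that $\cP_1$ is trivial.
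\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:exist}]
Put $\cB_0=\cA$. As long as $\cB_n$ is nontrivial, use Lemma~\ref{lem:oneprime} to split it into a prime $\cP_n$ with $\theta(\cP_n)=\theta(\cB_n)$ and a remainder $\cB_{n+1}$. If the process stops, we are done. Otherwise, by Lemma~\ref{lem:limit}, $\cB=\bigcap_n\cB_n$ forms a splitting together with the $\cP_n$. We have $\theta(\cB)\le\theta(\cB_n)=\theta(\cP_n)\to0$, so $\cB$ is trivial. The assertion now follows from Lemma~\ref{lem:dictionary}\ref{it:d1}.
\end{proof}

\subsection{Common refinements}
In the next theorem, the indices $a$ and $b$ range over $\{0,1\}$.

\begin{thm}\label{thm:refine}
Suppose that $(\cF_0,\cF_1)$ and $(\cG_0,\cG_1)$ are splittings of $\cA$, and put $\cC_{ab}=\cF_a\cap\cG_b$. Then there is a sigma-algebra $\cK$ such that $(\cK,\cC_{00},\cC_{01},\cC_{10},\cC_{11})$ is a splitting of $\cA$. Furthermore, $\cK$ has splittings $(\cK_0,\cK_1)$ and $(\cL_0,\cL_1)$ into Gaussian parts such that
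\begin{equation}\label{eq:refine}
\cF_a=\cK_a\vee\cC_{a0}\vee\cC_{a1}\qquad\text{and}\qquad\cG_b=\cL_b\vee\cC_{0b}\vee\cC_{1b}\;.
\end{equation}
If $\cK$ is nontrivial, then so are all of $\cK_0,\cK_1,\cL_0,\cL_1$. If $\cF_0=\cG_0$, then $\cK$ is trivial.
\end{thm}

\begin{proof}
Let $E_a$ and $G_b$ be the orthogonal projections of $L^2(\cA)$ onto $L^2(\cF_a)$ and $L^2(\cG_b)$. They commute with $P$ by Lemma~\ref{lem:walk}\ref{it:w2}.

For a nonzero eigenvalue $\tau$ of $P$ on $L^2_0(\cA)$, let $V_\tau$ be its eigenspace, which has finite dimension. Call a subspace $N\subset V_\tau$ \emph{additive} if it is invariant under $E_0$ and $G_0$, and
\[
E_0+E_1=G_0+G_1=I\quad\text{on }N\;.
\]
A sum of additive subspaces is additive, so there is a largest one, $N_\tau$.

Decompose each $N_\tau$ into lines and planes by applying Fact~\ref{fact:Jordan} to $E_0$ and $G_0$. A function on one of the lines is fixed by one $E_a$ and by one $G_b$, so it is $\cC_{ab}$-measurable for some $a,b$. Let $S$ be the linear span of all the planes, over all $\tau$. Let $\cK$, $\cK_a$ and $\cL_b$ be generated by $S$, $E_aS$ and $G_bS$, respectively. Then
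\[
\cK=\cK_0\vee\cK_1=\cL_0\vee\cL_1\;,\qquad\cK_a\subset\cF_a\;,\qquad\cL_b\subset\cG_b\;.
\]
If there is a plane, then all four of $\cK_0,\cK_1,\cL_0,\cL_1$ are nontrivial. If $\cF_0=\cG_0$, then there is no plane. This gives the last two assertions of the theorem.

Put $\cC=\bigvee_{a,b}\cC_{ab}$ and $\cH=\cK\vee\cC$. By construction,
\begin{equation}\label{eq:NinH}
N_\tau\subset L^2(\cH)\qquad\text{for every }\tau\;.
\end{equation}
Our main task is to show that $\cH=\cA$.

\begin{claimA}
Let $\mathbf P$ be one of the measures $\mu$, $\omega$, $\rho$ on $\Omega^m$, where $m=1,2,3$, respectively. Under $\mathbf P$, the variables $f(x_t)$ with $f\in S$ and $0\le t<m$ are jointly Gaussian. Moreover, the five sigma-algebras $\cK^{\otimes m}$ and $\cC_{ab}^{\otimes m}$ are independent.
\end{claimA}

\begin{proof}[Proof of Claim A]
Under $\mathbf P$, the sigma-algebras $\cF_0^{\otimes m}$ and $\cF_1^{\otimes m}$ are independent, and so are $\cG_0^{\otimes m}$ and $\cG_1^{\otimes m}$. This already shows that the four $\cC_{ab}^{\otimes m}$ are independent.

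Take a sum $S'$ of finitely many planes. Take bounded functions $h_1,\ldots,h_k$ on $\Omega^m$, where $h_j$ is $\cC_{a_jb_j}^{\otimes m}$-measurable. On $(S')^m\oplus\mathbb R^k$ define
\[
\xi(f_0,\ldots,f_{m-1};c)=\sum_tf_t(x_t)+\sum_jc_jh_j\;.
\]
Let $E$ act as $E_0$ on each copy of $S'$. On $\mathbb R^k$, let it be the projection onto the coordinates $j$ with $a_j=0$. Define $G$ in the same way from $G_0$ and the $b_j$. Then $\xi(u)$ is $\cF_0^{\otimes m}$-measurable for $u\in\ran E$, and $\cF_1^{\otimes m}$-measurable for $u\in\ker E$. The same holds for $G$. So Lemma~\ref{lem:DS} applies with $U_0=(S')^m$ and $U_1=\mathbb R^k$. As $S'$ and the $h_j$ were arbitrary, the claim follows.
\end{proof}

\begin{claimB}
The space $L^2(\cH)$ is invariant under $E_a$, $G_b$ and $P$.
\end{claimB}

\begin{proof}[Proof of Claim B]
Put $\cH_a=\cK_a\vee\cC_{a0}\vee\cC_{a1}\subset\cF_a$. The space $L^2(\cH)$ is the closed span of the products $h_0h_1$ with $h_a\in L^2(\cH_a)$, and $E_0(h_0h_1)=h_0\int h_1\,d\pi$. This gives the invariance under $E_0$. The other three projections are treated in the same way.

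Each $L^2(\cC_{ab})=L^2(\cF_a)\cap L^2(\cG_b)$ is $P$-invariant. For $c_{ab}\in L^2(\cC_{ab})$, Lemma~\ref{lem:walk}\ref{it:w2}, used for both splittings, gives $P(\prod c_{ab})=\prod Pc_{ab}$. So $L^2(\cC)$ is $P$-invariant.

Choose an orthonormal basis $(\gamma_i)$ of $S$ with $P\gamma_i=\tau_i\gamma_i$. By Claim~A, under $\rho$ the variables $\gamma_i(x_t)$ form a centered Gaussian family with
\[
\EXP_\rho[\gamma_i(x_s)\gamma_j(x_t)]=\delta_{ij}\tau_i^{|s-t|}\;.
\]
Let $h=\prod_iH_{n_i}(\gamma_i)$ be a finite product of normalized Hermite polynomials, and put $\kappa=\prod_i\tau_i^{n_i}$. Then $\EXP_\rho[h(x_0)h(x_t)]=\kappa^t$. For $c\in L^2(\cC)$ we have $Pc\in L^2(\cC)$, so the independence in Claim~A gives
\begin{align*}
\|P(hc)\|^2&=\EXP_\rho[h(x_0)h(x_2)]\;\EXP_\rho[c(x_0)c(x_2)]=\kappa^2\|Pc\|^2\;,\\
\langle P(hc),h\,Pc\rangle&=\EXP_\rho[h(x_0)h(x_1)]\;\EXP_\rho[(Pc)(x_0)c(x_1)]=\kappa\|Pc\|^2\;,\\
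\|h\,Pc\|^2&=\|Pc\|^2\;.
\end{align*}
Hence $\|P(hc)-\kappa h\,Pc\|^2=0$, and in particular $P(hc)\in L^2(\cH)$. The products $hc$ span a dense subspace of $L^2(\cH)$, which proves the claim.
\end{proof}

\begin{claimC}
We have $\cH=\cA$.
\end{claimC}

\begin{proof}[Proof of Claim C]
By Lemma~\ref{lem:generate}, it suffices to show that $V_\tau\subset L^2(\cH)$ for every $\tau\ne0$. Suppose not, and take a counterexample $\tau$ of the largest modulus. Put $N=V_\tau\cap L^2(\cH)^\perp$. By Claim~B, the projection onto $L^2(\cH)$ commutes with the self-adjoint operators $P$, $E_a$ and $G_b$. So $N$ is nonzero, and it is invariant under $E_0$ and $G_0$.

We have the $P$-invariant orthogonal decomposition
\[
L^2_0(\cA)=L^2_0(\cF_0)\ \oplus\ L^2_0(\cF_1)\ \oplus\ \big(L^2_0(\cF_0)\otimes L^2_0(\cF_1)\big)\;.
\]
The $\tau$-eigenspace of the third summand is spanned by products $f_0f_1$, where $f_a\in L^2_0(\cF_a)$ is an eigenfunction with eigenvalue $\tau_a$, and $\tau_0\tau_1=\tau$. Since $|\tau_0|,|\tau_1|<1$, both these eigenvalues exceed $\tau$ in modulus. By the choice of $\tau$, both $f_0$ and $f_1$ are $\cH$-measurable, and so is their product.

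Thus $N$ is orthogonal to the third summand, which means that $E_0+E_1=I$ on $N$. In the same way, $G_0+G_1=I$ on $N$. So $N$ is additive. By~\eqref{eq:NinH} we get $N\subset L^2(\cH)$, a contradiction.
\end{proof}

By Claim~C, together with Claim~A for $\mu$ and $\omega$, the family consisting of $\cK$ and the $\cC_{ab}$ is a splitting of $\cA$. The pairs $(\cK_0,\cK_1)$ and $(\cL_0,\cL_1)$ are splittings of $\cK$, since they inherit the independence from the $\cF_a$ and the $\cG_b$. Fact~\ref{fact:sigma} gives~\eqref{eq:refine}. Finally, a basis of $E_aS$ realizes $W_{\cK_a}$ on a space $\mathbb R^I$, and by Claim~A its vertex measure and edge measure are Gaussian. The same holds for $\cL_b$.
\end{proof}

\subsection{Uniqueness of the prime factorization}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:unique}]
By Lemma~\ref{lem:dictionary}, the two factorizations are given by splittings $(\cP_i)$ and $(\cQ_j)$ into primes. Fix a non-Gaussian $\cP_i$. We show that it equals some $\cQ_j$.

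For each $j$, apply Theorem~\ref{thm:refine} with
\[
\cF_0=\cP_i\;,\quad\cF_1=\bigvee_{k\ne i}\cP_k\;,\quad\cG_0=\cQ_j\;,\quad\cG_1=\bigvee_{k\ne j}\cQ_k\;.
\]
Since $\cP_i$ is prime, it equals one of $\cK_0,\cC_{00},\cC_{01}$, and the other two are trivial. It is not Gaussian, so $\cK_0$ is trivial. If $\cP_i=\cC_{00}$, then $\cP_i=\cQ_j$ by~\eqref{eq:refine}, because $\cQ_j$ is prime. Otherwise $\cP_i\subset\bigvee_{k\ne j}\cQ_k$.

Suppose that the second alternative holds for every $j$. Then a bounded $\cP_i$-measurable function is unchanged by averaging out any one of the independent coordinates $\cQ_j$, and hence any finitely many of them. By Kolmogorov's zero--one law it is constant. This is impossible, as $\cP_i$ is nontrivial.

By symmetry, the two splittings have the same non-Gaussian members. Let $\cR$ be their join. Let $\cB$ and $\cB'$ be the joins of the remaining $\cP_i$ and of the remaining $\cQ_j$. We apply Theorem~\ref{thm:refine} to $(\cR,\cB)$ and $(\cR,\cB')$. Here $\cK$ is trivial, and so are $\cR\cap\cB$ and $\cR\cap\cB'$. So~\eqref{eq:refine} gives $\cB=\cB\cap\cB'=\cB'$. Thus the products of the Gaussian primes agree.
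\end{proof}

\subsection{Regular and random-free graphons}

\begin{cor}\label{cor:classes}
Suppose that $W$ is a connected non-bipartite graphon which is regular or random-free.
\begin{enumerate}[label=(\alph*)]
\item\label{it:c1} The graphon $W$ has a prime factorization, and it is unique up to order and $\sim$.
\item\label{it:c2} If $W\cong U_0\otimes U_1\cong V_0\otimes V_1$, then there are graphons $W_{ab}$ such that $U_a\cong W_{a0}\otimes W_{a1}$ and $V_b\cong W_{0b}\otimes W_{1b}$.
\end{enumerate}
\end{cor}

\begin{proof}
The degree $\deg_W(x)$ is constant in the regular case, and it equals $1/\|r_W(x)\|_\infty$ in the random-free case. So $W$ is admissible. We show that every Gaussian factor $U$ of $W$ is constant. We use that a product of two independent nonnegative random variables can take exactly one nonzero value only if each of them does.

If $W$ is random-free, then $U$ takes only one nonzero value. So $U$ is constant by Fact~\ref{fact:FH}.

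If $W$ is regular, then so is $U$. Let $\nu$ be the Gaussian vertex measure of $U$. The edge measure of $U$ is then a Gaussian coupling of $\nu$ with itself. Suppose that it is not the independent coupling. Then some sum $f(x)+g(y)$ of centered linear functionals has a larger variance under it than under $\nu^{\otimes2}$. Comparing the tails of this sum shows that the density $\widehat U$ is unbounded, a contradiction. So $U$ is constant.

Now \ref{it:c1} follows from Theorem~\ref{thm:main}. For \ref{it:c2}, Lemma~\ref{lem:dictionary} and Theorem~\ref{thm:refine} give graphons $W_{ab}$ that satisfy the assertion with $\sim$ in place of $\cong$. Scale them to have supremum $1$. Let $u_a=\|U_a\|_\infty$ and $v_b=\|V_b\|_\infty$, so that $u_0u_1=v_0v_1=\|W\|_\infty$. If $\|W\|_\infty=1$, we are done. Otherwise, we multiply $W_{ab}$ by
\[
\exp\big(\log u_a\cdot\log v_b\,/\log\|W\|_\infty\big)\in(0,1]\;.\qedhere
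\]
\end{proof}

\subsection{Finite graphs}
Call a $d$-regular graph on $n$ vertices a \emph{$(p,\eta)$-expander} if $d\ge pn$ and all its eigenvalues, except for one copy of $d$, have modulus at most $(1-\eta)d$. We write $\times$ for the categorical product and $\delta_\square$ for the cut distance.

\begin{cor}\label{cor:finite}
For all $p,\eta,\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that $G_0,G_1,H_0,H_1$ are $(p,\eta)$-expanders with $\delta_\square(G_0\times G_1,H_0\times H_1)<\delta$. Then there are graphs $F_{ab}$ such that, for all $a,b\in\{0,1\}$,
\[
\delta_\square(G_a,F_{a0}\times F_{a1})<\varepsilon\qquad\text{and}\qquad\delta_\square(H_b,F_{0b}\times F_{1b})<\varepsilon\;.
\]
\end{cor}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $\delta\to0$. By compactness of the graphon space~\cite[Theorem~9.23]{Lov12}, we may assume that $G_a\to U_a$ and $H_b\to V_b$ in the cut distance. Homomorphism densities are multiplicative, so the tensor product is continuous. Hence $U_0\otimes U_1\cong V_0\otimes V_1$.

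Regularity and the spectrum pass to the limit~\cite[\S11.6]{Lov12}. So $U_0\otimes U_1$ is regular, its degree is a positive simple eigenvalue, and all other eigenvalues are smaller in modulus. Thus it is connected and non-bipartite. Take graphons $W_{ab}$ from Corollary~\ref{cor:classes}\ref{it:c2}, and graphs $F_{ab}$ sufficiently close to them. These graphs have the required property for all late terms of the sequence, a contradiction.
\end{proof}

\subsection{Three examples}\label{sec:examples}
We show that the assumption on scaled twins, the exception for Gaussian primes, and non-bipartiteness are all needed in Theorem~\ref{thm:main}.

\begin{example}[Scaled twins]
Both sides of~\eqref{eq:rankone} are isomorphic to $R_{\{0,\ldots,5\}}$. Factors of a rank-one graphon have rank one. A rank-one graphon $f(x)f(y)$ is determined up to $\sim$ by the law of $\log f$ up to translation, and the tensor product convolves these laws.

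A two-point law is not a convolution of two nondegenerate laws. Neither is the uniform law on a three-term progression, because $1+z+z^2$ has no real root. So the four factors in~\eqref{eq:rankone} are prime. They are pairwise inequivalent, and by Fact~\ref{fact:FH} none of them is Gaussian.
\end{example}

\begin{example}[Gaussian factors]
The graphon $\Gamma_{b}\otimes\Gamma_{b'}$ equals $\exp(-|x+y-(b,b')|^2)$ on the Gaussian plane. So a rotation gives~\eqref{eq:gauss}. These graphons are positive and no two of their rows are proportional, so they are admissible. The graphon $\Gamma_b$ has supremum $1$ and edge density $5^{-1/2}e^{-b^2/5}$. Hence different values of $b\ge0$ give inequivalent graphons.

To see that $\Gamma_b$ is prime, note that its top eigenfunction is proportional to $\exp(-x^2/2+2bx/3)$. So $P$ is a Mehler operator, with simple eigenvalues $(-1/2)^k$, and the eigenfunction for $-1/2$ is affine. By Lemma~\ref{lem:walk}\ref{it:w3}, this eigenfunction is measurable with respect to one part of any two-part splitting. That part is therefore all of $\cA$.
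\end{example}

\begin{example}[Bipartite graphons]
The usual finite example~\cite{HIK} works for graphons too. Let $L$ be the path on three vertices with a loop at each end. Then $K_2\otimes K_3\cong C_6\cong K_2\otimes L$. The three factors are regular, twin-free, and have a prime number of points. So they are prime by Lemma~\ref{lem:dictionary}. They are not Gaussian, and $K_3\not\sim L$ because only $L$ has a positive density of $K_4$.
\end{example}

\section{Conclusion and possible further directions}

We have shown that scaled twins and Gaussian factors are the only obstacles to unique factorization of connected non-bipartite graphons. Theorem~\ref{thm:main} also gives partial information when scaled twins are present. Let $W^\flat$ be obtained by averaging $W$ over the classes of proportional rows. Then $W^\flat$ is admissible, and $(U\otimes V)^\flat\cong U^\flat\otimes V^\flat$. So every factorization of $W$ induces a factorization of $W^\flat$. Deciding which factorizations of $W^\flat$ come from $W$ includes the problem of decomposing a probability law under convolution, as~\eqref{eq:rankone} shows. We have not addressed this.

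Our proof of Corollary~\ref{cor:finite} gives no bound on $\delta$. It would be interesting to know whether $\delta$ can be taken polynomial in $\varepsilon$ for fixed $p$ and $\eta$. Finally, the proof of Theorem~\ref{thm:refine} relies on the spectral theorem for a compact self-adjoint operator. Limits of directed graphs and of hypergraphs would need a substitute for it.

\end{document}
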